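# Statistical properties of compositions of standard maps by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blumenthal proved a strong law, a central limit theorem and decay of correlations for compositions of standard maps with increasing coefficient, together with a finite-time correlation bound for a fixed coefficient. We give a short proof of all four theorems, with weaker hypotheses and better rates. One integration by parts shows that the newest coordinate of an orbit can be replaced by an independent uniform variable. The proof uses no invariant cones, unstable curves, distortion bounds or growth lemma.

## 1. Introduction

### 1.1. Setting

Let $\mathbb T=\mathbb R/\mathbb Z$ and $1\le L_1\le L_2\le\cdots$. Let $f_n:\mathbb T\to\mathbb T$ be $C^2$ maps such that, for fixed constants $K_0,K_1,M_0$:

- **(H1)** $\|f_n'\|_\infty+\|f_n''\|_\infty\le K_0L_n$.
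- **(H2)** The critical set $\mathcal C_n=\{f_n'=0\}$ has between $1$ and $M_0$ points.
- **(H3)** $|f_n'(x)|\ge K_1^{-1}L_n\,d(x,\mathcal C_n)$ for all $x$.

Define area-preserving diffeomorphisms of $\mathbb T^2$ by
$$F_n(x,y)=(f_n(x)-y,\ x),\qquad F^n=F_n\circ\cdots\circ F_1,\qquad F^0=\mathrm{Id}.$$

Up to a fixed linear change of coordinates, the standard map $F_L$ is the case $f(x)=2x+L\sin2\pi x$. It satisfies (H1)–(H3) uniformly in $L\ge1$, because $f'(x)=-4\pi L\sin\pi(x+c)\sin\pi(x-c)$ for some $c\in(\frac14,\frac13)$.

Integrals are taken with respect to Lebesgue measure. Fix $\alpha\in(0,1]$, and let $\varphi,\psi:\mathbb T^2\to\mathbb R$ be $\alpha$-Hölder. The norm $\|\cdot\|_\alpha$ is the supremum norm plus the Hölder constant. Put
$$\operatorname{Cor}_n(\varphi,\psi)=\int\varphi\cdot\psi\circ F^n-\int\varphi\int\psi .$$
In statements about sums we always assume $\int\varphi=0$, and write
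$$S_N=\sum_{j=0}^N\varphi\circ F^j,\qquad \sigma^2=\int\varphi^2+2\int\varphi(x,z)\varphi(z,y)\,dx\,dy\,dz .$$
"The CLT holds" means that $S_N/\sqrt N$ converges in law to $\mathcal N(0,\sigma^2)$ under Lebesgue measure.

### 1.2. Known results

Let $\gamma=\alpha/(3\alpha+4)$. Blumenthal [1] proved the following for $f_n\in C^3$ and $L_1\ge L_0$, where $L_0$ is a large fixed constant.

**A.** If $N^2L_N^{-\gamma}\to0$, then $S_N/N\to0$ in $L^2$. If $N^{4+\epsilon}L_N^{-\gamma}\to0$ for some $\epsilon>0$, then $S_N/N\to0$ almost everywhere.

**B.** If $N^8L_N^{-\gamma}\to0$, then the CLT holds. Moreover, $\sigma=0$ if and only if $\varphi(x,y)=\chi(x)-\chi(y)$ for a continuous $\chi$.

**C.** Let $\eta\in(\frac12,1)$ and $\sum_iL_i^{-(1-\eta)/2}<\infty$. There is $C=C(K_0,K_1,M_0,\eta)$ such that, for all $n\ge0$,
$$|\operatorname{Cor}_n(\varphi,\psi)|\le C\|\varphi\|_\alpha\|\psi\|_\alpha\max\Big\{L_{\lfloor n/2\rfloor}^{1-2\eta},\ \Big(\sum_{i\ge\lfloor n/8\rfloor}L_i^{-(1-\eta)/2}\Big)^{\frac{\alpha}{\alpha+2}}\Big\}.$$

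**D.** For the standard map with a fixed large $L$, and all $n\ge2$,
$$|\operatorname{Cor}_n(\varphi,\psi)|\le C(\alpha)\|\varphi\|_\alpha\|\psi\|_\alpha\,nL^{-\gamma}.$$

The proofs follow nearly horizontal curves, control their curvature and distortion, and cut them at critical strips. Theorem B then needs a martingale approximation built from these curves. Theorem C needs a separate growth lemma and a disintegration of area.

For the fixed standard map and $C^1$ observables depending only on $x$, Blumenthal, De Simoi and Zhang [2] improved the rate in D to $(n-1)L^{-3/4}+L^{-1/2}$. They also proved the CLT for $N\to\infty$ with $N=o(L^{1/4})$. They use standard pairs, as does recent work of Dolgopyat, Fayad and Okunev [3] on a related model. I know of no proof of A–C other than the one in [1]. The recent proofs of positive metric entropy for $F_L$ at large $L$ [4, 5] address a different question and are not used here.

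### 1.3. What is new

From now on, $C$ denotes constants depending only on $K_0,K_1,M_0$. Put
$$\delta_n=\sum_{k=\lceil n/3\rceil}^{n}L_k^{-1/2},\qquad \varepsilon_n=\delta_n+L_n^{-\alpha/2}.$$

**Theorem 1.** *Assume (H1)–(H3).*

*(i) For $0\le j\le n-2$,*
$$\Big|\int\varphi\circ F^j\cdot\psi\circ F^n-\int\varphi\int\psi\Big|\le C\|\varphi\|_\alpha\|\psi\|_\alpha(\varepsilon_{n-1}+\varepsilon_n).$$

*(ii) If $\varepsilon_n=O(n^{-\beta})$ for some $\beta>0$, then $S_N/N\to0$ in $L^2$ and almost everywhere.*

*(iii) If $\varepsilon_n=o(n^{-1/2})$, then the CLT holds. Moreover, $\sigma=0$ if and only if $\varphi(x,y)=\chi(x)-\chi(y)$ for a continuous $\chi$.*

Theorem 1 implies A–D in full, as we check in §4.2. Its proof, in §§2–4, is the main contribution. Apart from calculus and basic probability, it uses only the classical CLT for bounded 1-dependent sequences.

For Lipschitz observables and $L_n\asymp n^p$, the results compare as follows.

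| | Blumenthal [1] | Theorem 1 |
|---|---|---|
| Strong law | $p>28$ | $p>2$ |
| CLT | $p>56$ | $p>3$ |
| Correlations | $n^{-(p-4)/13}$ for $p>4$ | $n^{-(p-2)/2}$ for $p>2$ |

A different choice of parameters in the same argument gives a further result, proved in §5. It is not needed for A–D.

**Theorem 2.** *Let $\varphi,\psi$ be Lipschitz.*

*(a) If $\sum_n1/L_n<\infty$, then $\operatorname{Cor}_n(\varphi,\psi)\to0$ and the CLT holds.*

*(b) For the standard map with fixed $L\ge1$, and all $n\ge2$,*
$$|\operatorname{Cor}_n(\varphi,\psi)|\le C\|\varphi\|_{\rm Lip}\|\psi\|_{\rm Lip}\,(n/L+L^{-1/2}).$$
*The CLT holds as $N,L\to\infty$ with $N=o(L)$.*

**Idea and credit.** Write $F^n(x_1,x_0)=(x_{n+1},x_n)$. To show that $x_{n+1}$ is nearly independent of the past, we want a vector field with small divergence that moves $x_{n+1}$ at unit speed and barely moves $x_0,\dots,x_n$. We take $\partial/\partial x_m$ for an earlier time $m$, multiplied by a regularised version of $1/\big(f_m'(x_m)\cdots f_n'(x_n)\big)$. The errors need only be small on average. They are bounded by functions of one coordinate at a time, and each coordinate is exactly uniform.

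Integrating by parts against an inverse derivative is the method of non-stationary phase, and regularising the inverse is familiar from Malliavin calculus. Replacing variables one at a time is Lindeberg's method [7]. Three ideas come from [1, §3.1 and §6.2]: the independent comparison process, the expression of $\sigma^2$ as the integral of a square, and the use of late expansion to pay for a crude bound on early iterates. No result of [1] is assumed.

## 2. The vector field

Let $(x_1,x_0)$ be uniform on $\mathbb T^2$, and let $\mathbb E$ denote expectation. The orbit satisfies
$$x_{k+1}+x_{k-1}=f_k(x_k)\qquad(k\ge1).$$
Every pair $(x_{k+1},x_k)$ is uniform, since $F^k$ preserves area.

Fix $1\le m\le n$. Use $(x_m,x_{m-1})$ as coordinates on $\mathbb T^2$, and let $D=\partial/\partial x_m$ in these coordinates. Then
$$\mathbb E[DU]=0\qquad\text{for every }U\in C^1(\mathbb T^2).\tag{1}$$

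Put $J_k=Dx_k$, $t_k=f_k'(x_k)$ and $s_k=\sqrt{t_k^2+2}$. Differentiating the recurrence gives
$$J_{m-1}=0,\qquad J_m=1,\qquad J_{k+1}+J_{k-1}=t_kJ_k .$$
The matrix taking $(J_k,J_{k-1})$ to $(J_{k+1},J_k)$ has Hilbert–Schmidt norm $s_k$, and so does its inverse. Hence
$$|J_k|\le s_m\cdots s_{k-1}\quad(k\ge m),\qquad |J_k|\le s_{k+1}\cdots s_{m-1}\quad(0\le k<m).\tag{2}$$
Empty products equal $1$.

Given numbers $\lambda_m,\dots,\lambda_n\ge1$, define a regularised inverse of $t_k$ and its defect:
$$r_k=\frac{t_k}{t_k^2+\lambda_k^2},\qquad b_k=1-t_kr_k=\frac{\lambda_k^2}{t_k^2+\lambda_k^2}.$$
They satisfy
$$|r_k|\le\frac1{2\lambda_k},\qquad |r_k|\,s_k\le1,\qquad |Dr_k|\le\frac{K_0L_k}{\lambda_k^2}\,b_k\,|J_k|.\tag{3}$$
The second bound holds because $t^2(t^2+2)\le(t^2+1)^2$. The third follows from (H1) and $\big|\frac{d}{dt}\frac{t}{t^2+\lambda^2}\big|\le\frac1{t^2+\lambda^2}$.

Since $x_k$ is uniform, (H2) and (H3) give
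$$\mathbb E\,b_k\le M_0\int_{\mathbb R}\frac{\lambda_k^2\,d\xi}{(L_k\xi/K_1)^2+\lambda_k^2}=\pi M_0K_1\,\frac{\lambda_k}{L_k}.\tag{4}$$
This is the only use of those two hypotheses.

Finally, set
$$w=r_m\cdots r_n,\qquad a_k=r_m\cdots r_{k-1}J_k\quad(m\le k\le n+1).$$
Our vector field is $wD$, and it moves $x_k$ at speed $wJ_k$. Note that $a_m=1$ and $a_{n+1}=wJ_{n+1}$.

**Lemma 3.** *With the convention $r_{m-1}=0$:*

*(a) All $|a_k|\le1$, and $|a_{k+1}-a_k|\le b_k+|r_kr_{k-1}|$ for $m\le k\le n$.*

*(b) $\mathbb E|Dw|\le C/\lambda_n$.*

*(c) $|wJ_k|\le2^{k-n}/\lambda_n$ for $m-1\le k\le n$.*

*Proof.* (a) The bound $|a_k|\le1$ follows from (2) and $|r_j|s_j\le1$. Multiplying the recurrence for $J$ by $r_m\cdots r_k$ gives
$$a_{k+1}=(1-b_k)a_k-r_kr_{k-1}a_{k-1},$$
where the last term is absent if $k=m$. This gives the second bound.

(b) By the product rule and (3),
$$|Dw|\le\sum_{k=m}^n\frac{K_0L_k}{\lambda_k^2}\,b_k\,|a_k|\prod_{j=k+1}^n\frac1{2\lambda_j}.$$
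By (a) and (4), the $k$th term has expectation at most $C2^{k-n}/(\lambda_k\cdots\lambda_n)\le C2^{k-n}/\lambda_n$. Sum over $k$.

(c) We have $J_{m-1}=0$. For $m\le k\le n$ we have $wJ_k=a_kr_k\cdots r_n$, so (a) and (3) apply. ∎

We now choose the parameters so that (c) extends to the whole past.

**Lemma 4.** *Take $m=\lceil n/3\rceil$ and $\lambda_k^2=(2K_0+4)L_k$. Then*
$$\mathbb E|1-wJ_{n+1}|+\mathbb E|Dw|\le C\delta_n,\qquad |wJ_k|\le2^{k-n}L_n^{-1/2}\quad(0\le k\le n).$$

*Proof.* By Lemma 3(a), (3) and (4),
$$\mathbb E|1-wJ_{n+1}|=\mathbb E|a_m-a_{n+1}|\le\sum_{k=m}^n\mathbb E\big(b_k+|r_k|\big)\le C\delta_n .$$
Lemma 3(b) bounds $\mathbb E|Dw|$, and Lemma 3(c) bounds $|wJ_k|$ for $k\ge m$.

Let $k<m$. By (H1) and monotonicity, $s_j\le K_0L_j+2\le\lambda_m^2/2$ for $j\le m$. So (2) and (3) give
$$|J_k|\le2^{k+1-m}\lambda_m^{2(m-1)},\qquad |w|\le2^{m-n-1}\lambda_m^{-(n-m)}\lambda_n^{-1}.$$
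Since $2(m-1)\le n-m$, the product is at most $2^{k-n}/\lambda_n$. ∎

## 3. Replacing the newest coordinate

For a continuous complex function $G(u_0,\dots,u_{n+1})$ on $\mathbb T^{n+2}$, let $[G]_k$ be its $\alpha$-Hölder constant in $u_k$, uniformly in the other variables. Let
$$\overline G(u_0,\dots,u_n)=\int_{\mathbb T}G(u_0,\dots,u_n,\xi)\,d\xi .$$
Inside $\mathbb E$, such functions are evaluated along the orbit, at $u_k=x_k$. In contrast, $\int G$ denotes the integral over independent uniform variables $u_k$.

**Proposition 5.** *For $n\ge1$ and every $\alpha$-Hölder $G$,*
$$|\mathbb E\,G-\mathbb E\,\overline G|\le C\delta_n\,[G]_{n+1}+4L_n^{-\alpha/2}\sum_{k=0}^n2^{\alpha(k-n)}[G]_k .$$

*Proof.* Let $g=G-\overline G$. It has mean zero in $u_{n+1}$, and
$$\|g\|_\infty\le[G]_{n+1},\qquad [g]_k\le2[G]_k .$$
Take $w$ from Lemma 4 and put $h_k=2^{k-n}L_n^{-1/2}$, so that $|wJ_k|\le h_k$ for $k\le n$.

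Let $\tilde g$ be obtained by averaging $g$ over $[u_k,u_k+h_k]$ in each of the variables $u_0,\dots,u_n$. The derivative of such an average is a difference quotient. Hence $\partial_k\tilde g$ exists and is continuous for $k\le n$, and
$$\|g-\tilde g\|_\infty\le\sum_{k=0}^n[g]_kh_k^\alpha,\qquad |\partial_k\tilde g|\le[g]_kh_k^{\alpha-1}.$$

Since $\tilde g$ still has mean zero in $u_{n+1}$, its primitive
$$H(u_0,\dots,u_{n+1})=\int_0^{u_{n+1}}\tilde g(u_0,\dots,u_n,\xi)\,d\xi$$
is a $C^1$ function on $\mathbb T^{n+2}$. It satisfies $|H|\le\|g\|_\infty$, and $|\partial_kH|\le[g]_kh_k^{\alpha-1}$ for $k\le n$.

Apply (1) to $U=w\,H(x_0,\dots,x_{n+1})$. The chain rule gives
$$\mathbb E[wJ_{n+1}\,\tilde g]=-\mathbb E[H\,Dw]-\sum_{k=0}^n\mathbb E[wJ_k\,\partial_kH].$$
Using $|wJ_k|\le h_k$ on the right, and $|wJ_{n+1}|=|a_{n+1}|\le1$ to replace $\tilde g$ by $g$ on the left, we obtain
$$\big|\mathbb E[wJ_{n+1}\,g]\big|\le\|g\|_\infty\,\mathbb E|Dw|+2\sum_{k=0}^n[g]_kh_k^\alpha.\tag{5}$$
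Replacing $wJ_{n+1}$ by $1$ costs at most $\|g\|_\infty\,\mathbb E|1-wJ_{n+1}|$. Lemma 4 completes the proof. ∎

## 4. The limit theorems

### 4.1. Proof of Theorem 1

**(i)** Let $G=\varphi(u_{j+1},u_j)\,\psi(u_{n+1},u_n)$. Apply Proposition 5 to $G$ at time $n$, and to $\overline G$ at time $n-1$. Since $j+1<n$, the two averages turn $G$ into $\varphi(u_{j+1},u_j)\int\psi$, whose expectation is $\int\varphi\int\psi$. In each application at most four of the constants $[\,\cdot\,]_k$ are nonzero, and each is at most $\|\varphi\|_\alpha\|\psi\|_\alpha$. This proves (i).

**(ii)** We may assume $\beta<1$. Expanding the square and using (i),
$$\mathbb E\,S_N^2\le3(N+1)\|\varphi\|_\infty^2+CN\|\varphi\|_\alpha^2\sum_{n=1}^N\varepsilon_n=O(N^{2-\beta}).$$
This gives convergence in $L^2$.

Fix an integer $q>1/\beta$. Then $\sum_k\mathbb E\,(S_{k^q}/k^q)^2<\infty$, so $S_{k^q}/k^q\to0$ almost everywhere. For $k^q\le N<(k+1)^q$ we have $|S_N-S_{k^q}|=O(k^{q-1})=o(N)$. Hence $S_N/N\to0$ almost everywhere.

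**(iii)** We use the theorem of Hoeffding and Robbins [6]: if $(X_j)$ is a bounded, stationary, 1-dependent sequence with mean zero, then $N^{-1/2}\sum_{j=0}^NX_j$ converges in law to $\mathcal N(0,\ \mathbb EX_0^2+2\,\mathbb EX_0X_1)$. For independent uniform $u_j$, it applies to $X_j=\varphi(u_{j+1},u_j)$, and the variance is $\sigma^2$. Thus, for fixed $\tau\in\mathbb R$, the function
$$G_N=\exp\Big(\frac{i\tau}{\sqrt N}\sum_{j=0}^N\varphi(u_{j+1},u_j)\Big)\tag{6}$$
satisfies $\int G_N\to e^{-\sigma^2\tau^2/2}$.

For fixed $N$, define $G_{n-1}=\overline{G_n}$ for $n=N,\dots,1$. Each variable occurs in at most two terms of the sum in (6), and averaging does not increase Hölder constants. Therefore
$$[G_n]_k\le2|\tau|\,\|\varphi\|_\alpha/\sqrt N\qquad\text{for all }n,k.$$
Also $\mathbb E\,G_0=\int G_N$, because $(x_1,x_0)$ is uniform. Summing Proposition 5 over $n$ gives
$$\Big|\mathbb E\,e^{i\tau S_N/\sqrt N}-\int G_N\Big|\le\frac{C|\tau|\,\|\varphi\|_\alpha}{1-2^{-\alpha}}\cdot\frac1{\sqrt N}\sum_{n=1}^N\varepsilon_n\longrightarrow0 .$$
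The CLT follows from Lévy's continuity theorem.

For the last assertion, put $v(y)=\int\varphi(x,y)\,dx$. Then $\int v=0$ and $\int\varphi(x,y)v(y)\,dx\,dy=\int v^2$. Expanding the square therefore gives
$$\int\big(\varphi(x,y)+v(x)-v(y)\big)^2dx\,dy=\int\varphi^2+2\int\varphi(x,y)v(x)\,dx\,dy=\sigma^2 .$$
If $\sigma=0$, take $\chi=-v$. Conversely, if $\varphi(x,y)=\chi(x)-\chi(y)$, then $v=\int\chi-\chi$ and the integrand on the left vanishes. ∎

### 4.2. Deduction of A–D

**A and B.** Each of their hypotheses implies $L_n\ge n^{2/\gamma}\ge n^{8/\alpha}$ for large $n$. Hence $\varepsilon_n=O(n^{-3})$, and (ii) and (iii) apply.

**C.** We always have $|\operatorname{Cor}_n(\varphi,\psi)|\le2\|\varphi\|_\infty\|\psi\|_\infty$. This settles $n=0,1$, where the maximum in C is at least the constant $L_0^{1-2\eta}$. It also settles the case $T\ge1$, where
$$T=\sum_{i\ge\lfloor n/8\rfloor}L_i^{-(1-\eta)/2}.$$

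Suppose $n\ge2$ and $T<1$. For $k\in\{n-1,n\}$ we have $\lceil k/3\rceil\ge\lfloor n/8\rfloor$, so $L_k^{-1/2}\le\delta_k\le T$. Hence
$$\varepsilon_k\le T+T^\alpha\le2T^{\alpha/(\alpha+2)}.$$
Apply (i) with $j=0$. The constant does not depend on $\alpha$, as C requires.

**D.** If $L_k=L$ for all $k$, then
$$\varepsilon_{n-1}+\varepsilon_n\le2nL^{-1/2}+2L^{-\alpha/2}\le4nL^{-\gamma}.$$
Apply (i) with $j=0$. ∎

## 5. Proof of Theorem 2

In Proposition 5 we paid for the difference between $a_{n+1}$ and $1$ at every step. By keeping $a_n$ inside the expectation, we can pay for it only once.

Let $\alpha=1$, fix $1\le m<N$, and put $R=\sum_{k=m}^N1/L_k$. Define $a_m,\dots,a_{N+1}$ as in §2, with all $\lambda_k=1$. Then $r_k^2\le b_k$. Since $2|r_kr_{k-1}|\le r_k^2+r_{k-1}^2$, Lemma 3(a) and (4) give
$$\sum_{n=m}^N\mathbb E|a_{n+1}-a_n|\le CR,\qquad\text{hence}\qquad \mathbb E|1-a_n|\le CR\quad(m\le n\le N+1).\tag{7}$$

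**A weighted replacement estimate.** Let $m\le n\le N$, and let $G$ be a Lipschitz function of $u_{m-1},\dots,u_{n+1}$ only. We claim that
$$\big|\mathbb E[a_n(G-\overline G)]\big|\le CL_n^{-1/2}\max_k\,[G]_k.\tag{8}$$

To see this, form $w=r_m\cdots r_n$ with $\lambda_k=1$ for $k<n$ and $\lambda_n=\sqrt{L_n}$. The function $a_n$ does not depend on $\lambda_n$. So Lemma 3, (3) and (4) give
$$\mathbb E|wJ_{n+1}-a_n|+\mathbb E|Dw|\le CL_n^{-1/2},\qquad |wJ_k|\le2^{k-n}L_n^{-1/2}\quad(m-1\le k\le n).$$
Inequality (5) holds for this $w$, since in its proof $\partial_kH=0$ for $k<m-1$. Replacing $wJ_{n+1}$ by $a_n$ in (5) proves (8).

**Correlations.** Put $\varphi_m=\varphi\circ(F^{m-1})^{-1}$ and $G=\varphi_m(u_m,u_{m-1})\,\psi(u_{N+1},u_N)$. Apply (8) to $G$ at time $N$ and to $\overline G$ at time $N-1$, and remove the weights using (7). This gives
$$|\operatorname{Cor}_N(\varphi,\psi)|\le C\|\varphi\|_\infty\|\psi\|_\infty R+C\|\varphi_m\|_{\rm Lip}\|\psi\|_{\rm Lip}\,L_{N-1}^{-1/2}.\tag{9}$$

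**Characteristic functions.** Define $G_N$ by (6), with the sum restricted to $m-1\le j\le N$. Put $G_{n-1}=\overline{G_n}$ for $n=N,\dots,m$. Since $a_m=1$ and $\mathbb E\,G_{m-1}=\int G_N$, telescoping gives
$$\mathbb E[a_{N+1}G_N]-\int G_N=\sum_{n=m}^N\Big(\mathbb E[(a_{n+1}-a_n)G_n]+\mathbb E[a_n(G_n-G_{n-1})]\Big).$$
We have $|G_n|\le1$, and $N^{-1/2}\sum_{n=m}^NL_n^{-1/2}\le\sqrt R$ by Cauchy–Schwarz. So (7) and (8) yield
$$\Big|\mathbb E\,G_N-\int G_N\Big|\le CR+C|\tau|\,\|\varphi\|_{\rm Lip}\sqrt R.\tag{10}$$

For fixed $m$, the $m-1$ omitted terms change $S_N/\sqrt N$ by $O(N^{-1/2})$, and we still have $\int G_N\to e^{-\sigma^2\tau^2/2}$.

For (a), let $N\to\infty$ and then $m\to\infty$ in (9) and (10). For (b), take $m=1$, so that $\varphi_m=\varphi$ and $R=N/L$. ∎
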